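\documentclass[11pt]{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tr}{Tr}
\newcommand*{\Z}{\mathbf{Z}}
\newcommand*{\Q}{\mathbf{Q}}
\newcommand*{\F}{\mathbf{F}}
\newcommand*{\B}{\mathbf{B}}
\newcommand*{\LL}{\mathbf{L}}
\newcommand*{\OO}{\mathscr{O}}
\newcommand*{\EE}{\mathscr{E}}
\newcommand*{\FF}{\mathscr{F}}
\newcommand*{\UU}{\mathscr{U}}
\newcommand*{\MM}{\mathscr{M}}

\begin{document}

\title{Local constancy of local systems with pseudorigid coefficients}
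\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study local systems on varieties over a $p$-adic field, with coefficients of characteristic $p$ or of mixed characteristic. We show that Kisin's local constancy theorem for $\ell$-adic local systems remains true for coefficients in a local field of characteristic $p$, and for families over the locus $p=0$ of a pseudorigid space. We also show that a $p$-adic local system on the unit polydisc splits modulo $p^m$ over every polydisc of radius $|p|^{m+c}$, where $c$ depends only on the rank and the base field, and not on the field of coefficients. The proof compares a relative $(\varphi,\Gamma)$-module in characteristic $p$ with a $q$-difference module at a root of unity.
\end{abstract}

\maketitle

\section{Introduction}

This article is about \'etale local systems on varieties over a $p$-adic field $K$, with coefficients in a ring where $p$ need not be invertible. The stalks of a local system at $K$-points are representations of $\Gal_K$, and we ask how these representations depend on the point.

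For coefficients in $\Z_\ell$ with $\ell\neq p$, Kisin~\cite{kisin} proved that the stalks are locally constant for the $p$-adic topology. This fails for coefficients in $\Z_p$, as one sees from the Tate module of a non-isotrivial family of elliptic curves. Describing the variation in that case is the task of relative $p$-adic Hodge theory. For example, Liu and Zhu~\cite{liu-zhu} attach a nilpotent Higgs field and a connection to any $\Q_p$-local system, and Shimizu~\cite{shimizu} deduces that the generalized Hodge--Tate weights of the stalks are constant.

The extended eigenvarieties of Andreatta--Iovita--Pilloni~\cite{aip} and Johansson--Newton~\cite{johansson-newton} have drawn attention to a third kind of coefficients. They are pseudorigid spaces, and at the boundary of weight space they carry Galois representations over local fields of characteristic $p$. Bellovin~\cite{bellovin} attached overconvergent $(\varphi,\Gamma)$-modules to representations of $\Gal_K$ with pseudorigid coefficients, and this theory is developed further in~\cite{bellovin-cohomology}, \cite{porat} and~\cite{jain}. However, the constructions of Liu--Zhu differentiate the action of a $p$-adic Lie group, and they give no information on the locus $p=0$.

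One can try to approach that locus through finite coefficient rings. We say that a local system \emph{splits} over a polydisc if the geometric fundamental group of the polydisc acts trivially on it. By work of Dwork--Robba~\cite{dwork-robba-radii}, L\"utkebohmert~\cite{lutkebohmert} and Ramero~\cite{ramero}, a finite \'etale cover of the unit disc splits over a disc whose radius is bounded below in terms of the degree. For a local system of fixed rank over $\F_p[t]/t^N$, d\'evissage gives the radius $|p|^{O(\log N)}$. This tends to $0$ as $N$ grows, and over $\mathbf{C}_p$ it cannot be improved, even in rank $1$ (Example~\ref{ex: kummer}).

Our main theorem says that over a discretely valued field, the radius does not depend on $N$ at all:

\begin{thm}\label{thm: main}
Let $K$ be a complete discretely valued extension of $\Q_p$ with perfect residue field, and let $d\geq 1$. There is a positive integer $c=c(K,d)$ with the following property. Let $A$ be a finite local principal ideal ring with $p^mA=0$, and let $\LL$ be a local system of free $A$-modules of rank $d$ on a closed unit polydisc over $K$. Then $\LL$ splits over every closed subpolydisc of radius $|p|^{m+c}$.
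\end{thm}

The center of the subpolydisc may be defined over any complete extension of $K$. In particular it may be a generic point, so the theorem bounds the geometric wild ramification of $\LL$ along the special fiber.

Taking $A=\OO_E/p^m$, for $E/\Q_p$ finite, we obtain a Schwarz lemma for $p$-adic local systems. If $\LL$ is an $\OO_E$-local system of rank $d$ on the unit polydisc over $K$, and $x,y$ are points over a finite extension $K'/K$, then
\[	x\equiv y \pmod{p^{m+c}}\quad\Longrightarrow\quad \LL_x/p^m\cong\LL_y/p^m \text{ as representations of }\Gal_{K'}	\]
Here $c$ is independent of $\LL$, $E$, $K'$ and $m$, and we impose no $p$-adic Hodge theoretic condition on $\LL$. Taking instead $m=1$ and letting the length of $A$ grow, we obtain Kisin's theorem at the boundary:

\begin{thm}\label{thm: families}
Let $K$ and $c$ be as above. Let $R$ be a pseudoaffinoid $\Z_p$-algebra, or a complete local noetherian $\Z_p$-algebra with finite residue field. Let $M$ be a finite projective $R$-module of rank $d$ with a continuous $R$-linear action of the \'etale fundamental group of a closed unit polydisc over $K$.
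\begin{enumerate}
\item	If $R$ is reduced of characteristic $p$ (for example, a local field of characteristic $p$), then $M$ splits over every closed subpolydisc of radius $|p|^{c+1}$.
\item	In general, if the nilradical $\mathfrak n$ of $R/p^m$ satisfies $\mathfrak n^{j+1}=0$, then $M/p^m$ splits over every closed subpolydisc of radius $|p|^{c+1+3j}$.
\end{enumerate}
\end{thm}

As far as we know, even the existence of some neighborhood over which an $\F_p(\!(t)\!)$-local system splits is new. The theorem implies that over the locus $p=0$, the $(\varphi,\Gamma)$-modules which~\cite{bellovin} attaches to the stalks $M_x$ are locally constant in $x$. It also has a global consequence:

\begin{corollary}\label{cor: finite}
Let $K/\Q_p$ be finite, let $X$ be a scheme of finite type over $K$, and let $d\geq 1$. There is a partition of $X(K)$ into finitely many subsets such that for every local field $E$ of characteristic $p$ and every $\OO_E$-local system $\LL$ of rank $d$ on $X$, the isomorphism class of the Galois representation $\LL_x$ is constant on each subset.
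\end{corollary}

The essential case of Theorem~\ref{thm: main} is that of a disc and $A=\F[t]/t^N$, with $\F$ a finite field. We first attach to $\LL$ a $(\varphi,\Gamma)$-module $D$ for the geometric Kummer tower, by the Tate--Sen method (compare~\cite{berger-colmez} and~\cite{andreatta-brinon}). As in~\cite{bellovin}, we work with valuations in which $t$ is weighed against a pseudo-uniformizer of the tilt. Local constancy follows from Dwork's Frobenius trick, provided that the projector $\varphi^k\psi^k$ on $D$ has poles of order $O(N)$ when $p^k$ is comparable to $N$. The obvious bound is $O(N^2)$.

To improve it we must use the Galois action. In characteristic $0$, the Higgs field of Liu--Zhu is nilpotent because $\Gal_K$ scales it by the cyclotomic character. We have no Higgs field, but a truncation of $D$ can be lifted, non-canonically and without its Frobenius or Galois action, to a $q$-difference module in characteristic $0$ with $q$ a $p^n$th root of unity. The key observation is that the traces of the powers of the logarithm of its curvature are independent of the lift \emph{modulo $p^n$}, although the lift is determined only modulo $p$. These traces therefore retain the Galois symmetry, and a theorem of Tate forces them to be small. This permits us to descend from $T$ to $T^p$, and then to repeat the argument. The descent is modeled on the Frobenius antecedents of Christol--Dwork~\cite{christol-dwork} and the effective bounds of Dwork--Robba~\cite{dwork-robba-bounds}, whose $q$-analogues are due to Di Vizio~\cite{divizio}; we control lattices by the saturation procedure of G\'erard--Levelt~\cite{gerard-levelt}.

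We reduce from polydiscs to discs, and to residually trivial local systems, using Dwork's transfer principle. The form of it which we need is proved in Appendix~\ref{appendix}.

\section{Classical covers of discs}\label{section: classical}

Let $C$ be a complete algebraically closed extension of $\Q_p$, with valuation $v$ normalized by $v(p)=1$, and fix a compatible system $\varepsilon=(1,\varepsilon^{(1)},\varepsilon^{(2)},\ldots)$ of primitive $p$-power roots of unity. The valuation of a matrix is the minimum of the valuations of its entries. If $x$ is an additive operator on a valued group, we write $v(x)\geq\alpha$ to mean that $v(xw)\geq v(w)+\alpha$ for all $w$.

For $s\in\Q_{\geq 0}$, let $\B(s)$ be the polydisc over $C$ defined by $v(T_i)\geq s$ for $1\leq i\leq r$. Local systems will be continuous representations of the fundamental group classifying finite \'etale covers. If a local system and a polydisc are both defined over $K$, and the local system splits over the polydisc, then the fundamental group of the polydisc over $K$ acts through $\Gal_K$. The stalks at its $K$-points are then all isomorphic.

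Let $\UU(s)$ be the group of invertible functions on $\B(s)$ with value $1$ at the origin; it is torsion-free. Since $\B(s)$ has trivial Picard group, Kummer theory gives an isomorphism
\[	\Hom_{\mathrm{cont}}(\pi_1(\B(s)),M)\cong \UU(s)\otimes_{\Z} M	\]
which is functorial in the finite abelian $p$-group $M$. For $f\in\UU(s)$ and the Gauss valuation on $\B(s)$, we have the following standard facts:
\begin{enumerate}
\item[(a)]	$v(f-1)\geq 0$, and restriction to $\B(s+s')$ increases $v(f-1)$ by at least $s'$;
\item[(b)]	if $v(f-1)\geq 3$, then $f=h^p$ with $h\in\UU(s)$ and $v(h-1)\geq 2$;
\item[(c)]	$v(f^p-1)\geq\min\{pv(f-1),v(f-1)+1\}$.
\end{enumerate}

\begin{lemma}\label{lemma: layers}
Suppose that the monodromy group of a local system on $\B(s)$ has a filtration of length $j$ by closed normal subgroups, whose quotients are abelian and killed by $p$. Then the local system splits over $\B(s+3j)$.
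\end{lemma}
\begin{proof}
By (a) and (b), every continuous character $\pi_1(\B(s))\rightarrow\Z/p$ is trivial on $\pi_1(\B(s+3))$. The result follows by induction on $j$.
\end{proof}

The next lemma reduces Theorem~\ref{thm: main} to the case $m=1$.

\begin{lemma}\label{lemma: lipschitz}
Let $A$ be a finite commutative $\Z_p$-algebra, and let $\rho:\pi_1(\B(s))\rightarrow\GL_d(A)$ be a continuous homomorphism which is trivial modulo $p$. Then for every $m\geq1$, $\rho$ is trivial modulo $p^m$ on $\pi_1(\B(s+m+5))$.
\end{lemma}
\begin{proof}
Let $M:=\Mat_d(A)$, and let $\UU'(s')\subset\UU(s')$ be the subgroup where $v(f-1)\geq 2$. If $\rho$ is trivial modulo $p^a$ over $\B(s')$, then $\rho-1$ defines a class $\kappa_a\in\UU(s')\otimes p^aM/p^{2a}M$. Call $(a,s')$ \emph{good} if this is so, and if moreover $\kappa_a$ lies in the image of $\UU'(s')\otimes p^aM$. By Lemma~\ref{lemma: layers} and (a), the pair $(2,s+5)$ is good. Since $\sum_{a\geq 2}p^{2-a}\leq 2$, it suffices to show that if $(a,s')$ is good and $a\geq2$, then so is $(a+1,s'+1+p^{2-a})$.

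Write $\UU$ and $\UU'$ for the groups attached to $\B(s'+1)$. By (a) and (b), the restriction of $\kappa_a$ to this polydisc lies in the image of $\UU'\otimes p^{a+1}M$. Thus $\rho$ is trivial there modulo $p^{a+1}$, and $\kappa_{a+1}$ is defined and maps to $\kappa_a$. Since $\UU$ is flat over $\Z$, it follows that $\kappa_{a+1}$ lies in the sum of the images of $\UU'\otimes p^{a+1}M$ and $\UU\otimes p^{2a}M$. The second image is generated by elements $h^{p^{a-1}}\otimes w$ with $h\in\UU$ and $w\in p^{a+1}M$. On $\B(s'+1+p^{2-a})$ we have $v(h-1)\geq p^{2-a}$, so (c) gives $v(h^{p^{a-1}}-1)\geq 2$, as desired.
\end{proof}

\begin{example}\label{ex: kummer}
Let $r=1$, and let $\kappa:\pi_1(\B(0))\rightarrow\Z_p$ be the Kummer character of $1+pT$. The binomial series for $(1+pT)^{1/p^j}$ diverges on $\B(j-1)$, so $\kappa$ is non-zero modulo $p^j$ there. The corresponding extension of $\Z_p$ by $\Z_p(1)$ is defined over $\Q_p$, so the exponent $m+c$ in Theorem~\ref{thm: main} is optimal up to the value of $c$.

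The character $(1+t)^\kappa$, with values in $\F_p[\![t]\!]^\times$, is defined over the completion of $\Q_p(\mu_{p^\infty})$ and splits over no disc around the origin. Thus we cannot drop the assumption that $K$ is discretely valued. Its reduction modulo $t^{p^j}$ is defined over $\Q_p(\mu_{p^j})$ and does not split over $\B(j-1)$, so $c$ must depend on $K$. Inducing to $\Q_p$, we see that $c$ must depend on $d$, as well.
\end{example}

\section{Rings with coefficients}\label{section: rings}

From now until the end of \textsection\ref{subsection: horizontal}, we assume that the residue field of $K$ is algebraically closed, that $C$ is a completed algebraic closure of $K$, and that $r=1$. Let $\chi$ be the cyclotomic character, and put $\nu:=p/(p-1)$. We view $\varepsilon$ as an element of the tilt $C^\flat$, whose valuation is $v(y)=v(y^\sharp)$. Then $v(\varepsilon^\alpha-1)=p^{v(\alpha)}\nu$ for $\alpha\in\Q_p^\times$.

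\subsection{The Tate--Sen lemma}

We will use the following form of the usual approximation argument~\cite[\textsection 3.2]{berger-colmez} in three different rings.

\begin{lemma}\label{lemma: tate-sen}
Let $S$ be a commutative ring which is separated and complete for a submultiplicative valuation $v$, and let $\delta$ be an isometric automorphism of $S$. Suppose that $S=S_0\oplus S_1$ is an orthogonal $\delta$-stable decomposition, where $S_0$ is a subring and $S_1$ is an $S_0$-submodule. Suppose also that $\delta-1$ is bijective on $S_1$, with $v((\delta-1)^{-1})\geq-\lambda$ for some $\lambda\geq0$.
\begin{enumerate}
\item	If $G\in\Mat_d(S)$ and $v(G-1)\geq\alpha>\lambda$, there is a matrix $H$ with $v(H-1)>0$ such that $G':=H^{-1}G\delta(H)$ lies in $\Mat_d(S_0)$ and $v(G'-1)\geq\alpha$.
\item	Let $G,G'\in\Mat_d(S_0)$ with $v(G-1),v(G'-1)>\lambda$. If $B=B_0+B_1$ with $B_i\in\Mat_d(S_i)$, then $v(B_1)\geq v(G\delta(B)-BG')-\lambda$.
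\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, write $G=G_0+G_1$ and choose $Z\in\Mat_d(S_1)$ with $(\delta-1)Z=-G_1$. Setting $H=1+Z$, we have
\[	H^{-1}G\delta(H)=G_0+H^{-1}[G-1,Z]-(H^{-1}G-1)G_1	\]
The last two terms have valuation at least $v(G_1)+\alpha-\lambda$, so we may iterate and pass to the limit.

For the second part, the $S_1$-component of $G\delta(B)-BG'$ is
\[	(\delta-1)B_1+(G-1)\delta(B_1)-B_1(G'-1)	\]
If $B_1\neq0$, the first term has valuation at most $v(B_1)+\lambda$, and the other two have valuation greater than $v(B_1)+\lambda$.
\end{proof}

\subsection{The construction of $(\varphi,\Gamma)$-modules}\label{subsection: construction}

Let $A=\F[t]/t^N$, where $\F$ is a finite field of characteristic $p$. Let $\LL$ be a local system of free $A$-modules of rank $d$ on the closed unit disc over $K$, and assume that $\LL/t$ splits over $\B(0)$.

The perfectoid disc $\B_\infty:=\Spa C\langle T^{1/p^\infty}\rangle$ has tilt $\Spa C^\flat\langle T^{1/p^\infty}\rangle$. The group $\Gal_K$ acts on both, fixing the $T^\alpha$. So does $\Gamma:=\Z_p(1)$, whose generator $\gamma$ acts on the tilt $C^\flat$-linearly, by $\gamma(T^\alpha)=\varepsilon^\alpha T^\alpha$. We have $g\gamma=\gamma^{\chi(g)}g$ for $g\in\Gal_K$.

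We pull back the $\GL_d(A)$-torsor of bases of $\LL$ to $\B_\infty$ and tilt it. Tilting preserves underlying spaces, rational subsets and finite \'etale covers~\cite[Theorems 6.3, 7.9 and 7.12]{scholze}, so we obtain a finite \'etale $\GL_d(A)$-Galois algebra $S'$ over $C^\flat\langle T^{1/p^\infty}\rangle$. It is perfect, and $\Gamma\rtimes\Gal_K$ acts on it continuously, preserving its spectral valuation and commuting with $\GL_d(A)$. We define imperfect and perfect rings with coefficients by
\[	\Lambda:=A\otimes_{\F_p}C^\flat\langle T\rangle\ \subset\ \widetilde\Lambda:=A\otimes_{\F_p}C^\flat\langle T^{1/p^\infty}\rangle\ \subset\ A\otimes_{\F_p}S'	\]
The groups and the Frobenius $\varphi$ act $A$-linearly. We give $\F\otimes S'$ the minimum of the valuations of the coordinates in an $\F_p$-basis of $\F$, and for $b\geq0$ we put
\[	v_b\Big(\sum_{i<N}t^iy_i\Big):=\min_i\{bi+v(y_i)\}	\]
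These valuations are submultiplicative and invariant under $\Gamma\rtimes\Gal_K$. They satisfy $v_0\leq v_b\leq v_0+bN$ and $v_0\circ\varphi=pv_0$.

By Galois descent, $\widetilde D:=(A^d\otimes S')^{\GL_d(A)}$ is a projective $\widetilde\Lambda$-module whose base change to $A\otimes S'$ is $A^d\otimes S'$, and its formation commutes with reduction modulo $t$. We identify a basis of $\widetilde D$ with the matrix in $\GL_d(A\otimes S')$ having the basis vectors as its columns.

\begin{proposition}\label{prop: construction}
There is a basis $U$ of $\widetilde D$ such that the matrices
\[	G:=U^{-1}\gamma(U),\qquad B_g:=U^{-1}g(U)\ \ (g\in\Gal_K),\qquad P:=U^{-1}\varphi(U)	\]
lie in $\GL_d(\Lambda)$ and satisfy
\[	v_3(G-1)\geq 2,\qquad v_3(B_g^{\pm1})\geq0,\qquad v_0(P^{\pm1})\geq-3(p+1)N	\]
Moreover, $P\equiv1\pmod t$.
\end{proposition}
\begin{proof}
A basis of sections of $\LL/t$ over $\B(0)$ gives a basis $U_0$ of $\widetilde D/t$ which is fixed by $\varphi$ and $\gamma$; in particular, $v(U_0^{\pm1})\geq0$. We lift it to a basis $U=\sum_it^iU_i$ of $\widetilde D$. After replacing $U$ with $\varphi^{-j}(U)$ for large $j$, we have $v(U_i)\geq-1$ for all $i$, so $v_3(U-U_0)\geq2$. It follows that $v_3(U^{\pm1})\geq0$ and $v_3(G-1)\geq2$, and that $G\equiv1\pmod t$.

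Lemma~\ref{lemma: tate-sen} applies to $\widetilde\Lambda$, with any $v_b$ and any generator $\delta$ of $\Gamma$. Here $S_0=\Lambda$, the complement $S_1$ is topologically spanned by the $T^\alpha$ with $\alpha\notin\Z$, and $\lambda=1/(p-1)$. By the first part of the lemma, we may replace $U$ with $UH$, where $v_3(H-1)>0$, and assume that $G\in\Mat_d(\Lambda)$. The construction gives $H\equiv1\pmod t$, so $U_0$ is unchanged and $P\equiv G\equiv 1\pmod t$.

For $a\in\Z_p$, let $G_{(a)}:=U^{-1}\gamma^a(U)$. When $a$ is a positive integer we have
\begin{equation}\label{eq: iterate}
G_{(a)}=G\gamma(G)\cdots\gamma^{a-1}(G)
\end{equation}
so by continuity $G_{(a)}\in\Mat_d(\Lambda)$ and $v_3(G_{(a)}-1)\geq2$ for all $a$. The commutation relations give $G\gamma(P)=P\varphi(G)$ and
\begin{equation}\label{eq: galois}
G_{(\chi(g))}\gamma^{\chi(g)}(B_g)=B_g\,g(G)
\end{equation}
The second part of the lemma now shows that $B_g\in\Mat_d(\Lambda)$, and the same holds for $B_g^{-1}=g(B_{g^{-1}})$. It also shows that $P\in\Mat_d(\Lambda)$, if we use $v_b$ with $b$ so large that $v_b(\varphi(G)-1)\geq 2$. Since $t$ is nilpotent, $P$ is invertible over $\Lambda$. The remaining estimates follow from $v_3(U^{\pm1})\geq0$.
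\end{proof}

We let $D\subset\widetilde D$ be the $\Lambda$-module with basis $U$. It is stable under $\varphi$ and $\Gamma\rtimes\Gal_K$, and we extend the valuations $v_b$ to $D$ using this basis.

\subsection{Gauss fields}\label{subsection: gauss}

Fix $n\geq1$ and put $\zeta:=\varepsilon^{(n)}$. We will compare the following two fields:
\begin{itemize}
\item	$\FF$ is the completion of $C^\flat(t,T)$ for the Gauss valuation with $v(T)=0$ and $v(t)=4$, and $\gamma(T)=\varepsilon T$;
\item	$\EE$ is the completion of $C(t,T)$ for the Gauss valuation with $v(T)=0$ and $v(t)=4/p^n$, and $\gamma(T)=\zeta T$.
\end{itemize}
In each case $\gamma$ fixes $t$ and the constants, and $\Gal_K$ acts on the constants and fixes $t$ and $T$. Both fields have value group $\Q$. We use the notation~\eqref{eq: iterate} for matrices over either field.

Let $\EE_k\subset\EE$ be the closure of $C(t,T^{p^k})$, so that $\EE=\bigoplus_{0\leq b<p^k}T^b\EE_k$ is an orthogonal decomposition. For $k<n$, put
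\[	\omega_k:=v(\zeta^{p^k}-1)=p^{k-n}\nu	\]
and let $\delta=\gamma^a$ with $p\nmid a$. Then $\delta$ acts on $\EE_k$ with order $p^{n-k}$ and fixed field $\EE_n$, and $v(\delta-1)\geq\omega_k$ on $\EE_k$. (This is clear for polynomials, and it passes to quotients.) Therefore $v(\delta-\zeta^{ab})\geq\omega_k$ on $T^b\EE_k$, whereas $v(\zeta^{ab}-1)\leq\omega_{k-1}$ for $0<b<p^k$. It follows that for $1\leq k<n$, Lemma~\ref{lemma: tate-sen} applies to $\EE_k\subset\EE$ with $\lambda=\omega_{k-1}$.

We define $\FF_k\subset\FF$ in the same way. Then $v(\gamma-1)\geq p^k\nu$ on $\FF_k$, and for $k\geq1$, Lemma~\ref{lemma: tate-sen} applies to $\FF_k\subset\FF$ with $\lambda=p^{k-1}\nu$.

\begin{lemma}\label{lemma: close fields}
There is a ring isomorphism
\[	\theta:\OO_{\FF}/\{v\geq p^n\}\xrightarrow{\sim}\OO_{\EE}/p	\]
which sends $yt^iT^j$ to $(y^{1/p^n})^\sharp t^iT^j$ whenever this monomial is integral. It divides the valuations of non-zero classes by $p^n$, and it commutes with $\gamma$ and $\Gal_K$.
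\end{lemma}
\begin{proof}
The map $y\mapsto(y^{1/p^n})^\sharp$ induces an isomorphism $\OO_{C^\flat}/\{v\geq p^n\}\cong\OO_C/p$. Choose $\varpi\in C^\flat$ with $v(\varpi)=4$, and let $z$ denote $t/\varpi\in\FF$ or $t/(\varpi^{1/p^n})^\sharp\in\EE$. Then both rings are obtained from $(\OO_C/p)[z,T]$ by inverting the polynomials which have a unit coefficient. The remaining assertions may be checked on monomials.
\end{proof}

\section{Descent at a root of unity}\label{section: descent}

Tate~\cite[\textsection 3.3, Theorem 2]{tate} proved that the continuous cohomology groups $H^0(\Gal_K,C(j))$ and $H^1(\Gal_K,C(j))$ vanish for $j\neq0$. Thus the coboundary map from $C(j)$ to the space of continuous cocycles is a continuous bijection of $K$-Banach spaces. By the open mapping theorem, there is a constant $c_0=c_0(K,d)\geq0$ such that
\begin{equation}\label{eq: tate}
v(y)\geq\inf_{g\in\Gal_K}v\big(g(y)-\chi(g)^jy\big)-c_0\qquad\text{for }y\in C\text{ and }1\leq j\leq d
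\end{equation}
We fix an integer
\[	n_0\geq c_0+v(d!)+dp\nu	\]
and we assume that $n>n_0$. Since $p\nu\geq4$ and $\nu\leq2$, we have
\begin{equation}\label{eq: eighth}
d\omega_k\leq 2d/2^{4d}\leq 1/8\qquad\text{for }k\leq n-n_0
\end{equation}

In this section we prove the following result. The important point is that $n_0$ does not depend on $n$.

\begin{proposition}\label{prop: descent}
Let $G\in\Mat_d(C[t,T])\subset\Mat_d(\EE)$ satisfy $v(G-1)\geq\omega_0$. Suppose that for every $g\in\Gal_K$ there are a positive integer $a\equiv\chi(g)\pmod{p^n}$ and a matrix $B\in\GL_d(\OO_\EE)$ such that
\[	G_{(a)}\gamma^a(B)\equiv B\,g(G)\pmod p	\]
Then for $0\leq k\leq n-n_0$ there is a matrix $H_k\in\GL_d(\EE)$, with $v(H_k)\geq-(d-1)\omega_k$ and $v(H_k^{-1})\geq0$, such that $G_k:=H_k^{-1}G\gamma(H_k)$ lies in $\Mat_d(\EE_k)$ and $v(G_k-1)\geq\omega_k$.
\end{proposition}

Throughout the section we fix $k$ with $0\leq k<n-n_0$, and we write $m:=n-k$ and $\xi:=\zeta^{p^k}$. Thus $\xi$ has order $p^m$, and $m>n_0$.

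\subsection{Traces of the curvature}

Let $\delta=\gamma^a$ with $p\nmid a$. For $G\in\Mat_d(\EE_k)$, the $p^m$th power of the operator $G\delta$ on $\EE_k^d$ is linear. Its matrix is the \emph{curvature}
\[	\Psi_\delta(G):=G\delta(G)\cdots\delta^{p^m-1}(G)	\]
Suppose that $v(G-1)\geq\omega_k$. Then each factor of $(G\delta)^{p^m}-1=\prod_{i \bmod p^m}(G\delta-\xi^i)$ has valuation at least $\omega_k$, so
\[	v(\Psi_\delta(G)-1)\geq p^m\omega_k=\nu>\frac{1}{p-1}	\]
In particular, $\log\Psi_\delta(G)$ converges to an integral matrix.

\begin{lemma}\label{lemma: traces}
Let $G,G'\in\Mat_d(\EE_k)$ satisfy $v(G-1)\geq\omega_k$ and $v(G'-G)\geq3/4$. Then for all $j\geq1$,
\[	\Tr\big((\log\Psi_\delta(G))^j\big)\equiv\Tr\big((\log\Psi_\delta(G'))^j\big)\pmod{p^m}	\]
\end{lemma}
\begin{proof}
We work over the Tate algebra $\EE_k\langle u\rangle$, with $\delta(u)=u$, and we use a dot for $d/du$. Put $Q:=G+up^{-1/2}(G'-G)$ and $\Psi:=\Psi_\delta(Q)$. By~\eqref{eq: eighth} we have $v(Q-1)\geq\omega_k$, so as above $\log\Psi$ is an integral matrix over $\EE_k\langle u\rangle$. Let $h(u):=\Tr((\log\Psi)^j)$.

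If $Q_i:=Q\delta(Q)\cdots\delta^{i-1}(Q)$, then $Q_i^{-1}\Psi Q_i=\delta^i(\Psi)$, and the product rule gives
\[	\dot\Psi\Psi^{-1}=\sum_{i=0}^{p^m-1}Q_i\,\delta^i(\dot QQ^{-1})\,Q_i^{-1}	\]
Therefore
\[	\dot h=j\Tr\big((\log\Psi)^{j-1}\dot\Psi\Psi^{-1}\big)=\sum_{i=0}^{p^m-1}\delta^i\Big(j\Tr\big((\log\Psi)^{j-1}\dot QQ^{-1}\big)\Big)	\]
The operator $\sum_i\delta^i$ is $p^m$ times the orthogonal projection from $\EE_k$ to $\EE_n$, so $v(\dot h)\geq m$. Writing $h=\sum_lh_lu^l$, we see that $v(h_l)\geq m-v(l)$ for $l\geq1$. Since $l/2\geq v(l)$, we conclude that $v(h(p^{1/2})-h(0))\geq m$.
\end{proof}

\subsection{The action of $\Gamma$}

We next show that a module with small curvature descends from $\EE_k$ to $\EE_{k+1}$, with a bound on the change of basis.

\begin{lemma}\label{lemma: one step}
Let $G\in\Mat_d(\EE_k)$ satisfy $v(G-1)\geq\omega_k$, and suppose that every eigenvalue of $\Psi_\gamma(G)-1$ has valuation at least $p\nu$. Then there is a matrix $H\in\GL_d(\EE_k)$, with
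\[	v(H)\geq-(d-1)(\omega_{k+1}-\omega_k)\qquad\text{and}\qquad v(H^{-1})\geq0	\]
such that $G':=H^{-1}G\gamma(H)$ lies in $\Mat_d(\EE_{k+1})$ and $v(G'-1)\geq\omega_{k+1}$.
\end{lemma}
\begin{proof}
We view $x:=G\gamma$ as a linear operator on the finite-dimensional $\EE_n$-vector space $\EE_k^d$. The matrix $\Psi_\gamma(G)$ is conjugate to its image under $\gamma$, so its characteristic polynomial has coefficients in $\EE_n$. If $\mu$ is an eigenvalue of $x$, then $\mu^{p^m}$ is a root of this polynomial, and so
\[	\sum_{i\bmod p^m}v(\mu-\xi^i)=v(\mu^{p^m}-1)\geq p\nu=p^m\omega_{k+1}	\]
Thus there is some $i$ such that
\begin{equation}\label{eq: eigenvalue}
v(\mu-\xi^i)\geq\omega_{k+1}
\end{equation}
and then $(\mu-1)/(\xi-1)$ has residue class $i\in\F_p$.

The operator $(x-1)/(\xi-1)$ preserves $\MM:=\OO_{\EE_k}^d$, which is finite free over $\OO_{\EE_n}$. By Hensel's lemma its characteristic polynomial factors according to the residue classes of its roots, and we obtain an $x$-stable decomposition $\MM=\bigoplus_{i\in\F_p}\MM_i$. Let $S:=T^{p^k}$. Since $xS=\xi Sx$, multiplication by the unit $S$ carries $\MM_i$ onto $\MM_{i+1}$. It follows that $\MM_0$ is a module over $\OO_{\EE_n}[S^p]=\OO_{\EE_{k+1}}$, and that
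\[	\MM=\bigoplus_{i=0}^{p-1}S^i\MM_0=\OO_{\EE_k}\otimes_{\OO_{\EE_{k+1}}}\MM_0	\]
As a direct summand of a finite free module over a local ring, $\MM_0$ is free. Let $e_1,\ldots,e_d$ be a basis.

Now consider $\eta:=(x-1)/(\xi^p-1)$ on $W:=\MM_0[1/p]$. By~\eqref{eq: eigenvalue} its eigenvalues are integral, so its powers are bounded. For $f\in\EE_{k+1}$ and $w\in W$, we have
\[	\eta(fw)=\gamma(f)\eta(w)+\partial(f)w,\qquad\text{where }\partial:=\frac{\gamma-1}{\xi^p-1}	\]
and $\partial$ preserves $\OO_{\EE_{k+1}}$. Given $w\neq0$, let $l\leq d$ be minimal such that there is a relation $\eta^lw=\sum_{i<l}f_i\eta^iw$ with $f_i\in\EE_{k+1}$. We claim that the $f_i$ are integral.

If not, choose $\beta\in C$ with $v(\beta)=\max_i\{-v(f_i)/(l-i)\}>0$. Then
\[	(\beta\eta)^lw=\sum_{i<l}\beta^{l-i}f_i\,(\beta\eta)^iw	\]
where all of the coefficients are integral and at least one is a unit. So $\beta\eta$ preserves the $\OO_{\EE_{k+1}}$-lattice with basis $\{(\beta\eta)^iw\}_{i<l}$. Modulo the maximal ideal it acts linearly, by a companion matrix which is not nilpotent. This is impossible, because the powers of $\beta\eta$ tend to $0$.

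The claim shows that the $\OO_{\EE_{k+1}}$-module $\MM'$ generated by the $\eta^ie_j$ with $0\leq i<d$ is stable under $\eta$. It is finitely generated and torsion-free over a valuation ring, hence free, and
\[	\MM_0\subset\MM'\subset\left(\frac{\xi-1}{\xi^p-1}\right)^{d-1}\MM_0	\]
We take $H$ to be the matrix whose columns are a basis of $\MM'$.
\end{proof}

\subsection{The action of $\Gal_K$}

\begin{proof}[Proof of Proposition~\ref{prop: descent}]
We take $H_0=1$, and we suppose that $H_k$ has been constructed for some $k<n-n_0$. Let
\[	\Psi:=\Psi_\gamma(G_k)\qquad\text{and}\qquad s_j:=\Tr\big((\log\Psi)^j\big)\in\OO_\EE	\]
We will show that the $s_j$ are small.

Fix $g\in\Gal_K$, let $a$ and $B$ be as in the hypothesis, and put $\delta:=\gamma^a$, so that $g\gamma=\delta g$ on $\EE$. By~\eqref{eq: eighth}, the matrix $B':=H_k^{-1}B\,g(H_k)$ satisfies $v({B'}^{\pm1})\geq-1/8$ and
\begin{equation}\label{eq: approx}
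v\big((G_k)_{(a)}\delta(B')-B'g(G_k)\big)\geq7/8
\end{equation}
Let $B_0$ be the orthogonal projection of $B'$ to $\Mat_d(\EE_k)$. If $k=0$ then $B_0=B'$, and otherwise the second part of Lemma~\ref{lemma: tate-sen} gives $v(B'-B_0)\geq3/4$. Thus $B_0$ is invertible and $v(B_0^{-1})\geq-1/8$. Moreover, \eqref{eq: approx} remains true with $B_0$ in place of $B'$, because the projection is $\EE_k$-linear and commutes with $\delta$. Therefore
\[	G':=B_0^{-1}(G_k)_{(a)}\delta(B_0)\qquad\text{satisfies}\qquad v\big(G'-g(G_k)\big)\geq3/4	\]
We have $\Psi_\delta(g(G_k))=g(\Psi)$ and $\Psi_\delta(G')=B_0^{-1}\Psi^aB_0$, so Lemma~\ref{lemma: traces} yields
\begin{equation}\label{eq: eigen}
g(s_j)\equiv a^js_j\equiv\chi(g)^js_j\pmod{p^m}
\end{equation}

Next, $G_{(p^n)}=H_k\Psi^{p^k}H_k^{-1}$, so $p^{kj}s_j=\Tr((\log G_{(p^n)})^j)$. It follows that $s_j$ lies in the closure of $C[t,T]$, that is, it is a power series in $t$ and $T$. Since~\eqref{eq: eigen} holds for all $g$, we may apply~\eqref{eq: tate} to each coefficient of this series, and we find that $v(s_j)\geq m-c_0$ for $1\leq j\leq d$.

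By Newton's identities, the non-leading coefficients of the characteristic polynomial of $\log\Psi$ have valuation at least $m-c_0-v(d!)\geq dp\nu$. The eigenvalues of $\log\Psi$ therefore have valuation at least $p\nu$. Since $v(\Psi-1)>1/(p-1)$, so do the eigenvalues of $\Psi-1$. Lemma~\ref{lemma: one step} now provides a matrix $H$, and we set $H_{k+1}:=H_kH$.
\end{proof}

\section{Local constancy}

We return to the local system $\LL$ and the module $D$ of \textsection\ref{subsection: construction}. Our goal is the following:

\begin{proposition}\label{prop: disc}
The local system $\LL$ splits over $\B(24p^{n_0+2})$.
\end{proposition}

If $N<p^{n_0+1}$, this follows from Lemma~\ref{lemma: layers}, applied to the filtration by powers of $t$. We may therefore define $n$ by $p^n\leq N<p^{n+1}$, and assume that $k:=n-n_0$ is positive.

\subsection{The operator $\psi$}

Since $\varphi^k(U)$ is a basis of $D$ and $\varphi^k(\Lambda)=A\otimes C^\flat\langle T^{p^k}\rangle$, we have
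\begin{equation}\label{eq: decomposition}
D=\bigoplus_{0\leq b<p^k}T^b\varphi^k(D)
\end{equation}
As usual, we write $\varphi^k\psi^k$ for the projection onto $\varphi^k(D)$. We will express it in terms of $\gamma$ alone, using the interpolation polynomial
\[	f(X):=\prod_{0<i<p^k}\frac{X-\varepsilon^i}{1-\varepsilon^i}\in C^\flat[X]	\]

\begin{lemma}\label{lemma: projector}
Let $V=\bigoplus_{0\leq b<p^k}V_b$ be an orthogonal sum of $C^\flat$-Banach spaces. Let $x$ be a linear operator which preserves each $V_b$ and satisfies $v(x-\varepsilon^b)\geq p^k\nu$ on it. Then $v(f(x))\geq0$, and $f(x)^{p^j}$ converges to the projection onto $V_0$ as $j\rightarrow\infty$.
\end{lemma}
\begin{proof}
If $i\not\equiv b\pmod{p^k}$, then $v(\varepsilon^b-\varepsilon^i)$ is at most $p^{k-1}\nu$ and depends only on $b-i$ modulo $p^k$. On $V_0$ we have $f(x)=\prod_i\big(1+\frac{x-1}{1-\varepsilon^i}\big)$, so $v(f(x)-1)>0$. On $V_b$ with $b\neq0$, we have
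\[	f(x)=\frac{x-\varepsilon^b}{x-1}\cdot\frac{\prod_{i\neq b}(x-\varepsilon^i)}{\prod_{i\neq0}(1-\varepsilon^i)}	\]
where $0\leq i<p^k$ in both products. The first factor has positive valuation and the second has non-negative valuation, so $v(f(x))>0$.
\end{proof}

\begin{proposition}\label{prop: psi}
For all $w\in D$, we have $v_4(\varphi^k\psi^k(w))\geq v_4(w)-p^n/8$.
\end{proposition}
\begin{proof}
We have $v_4(\gamma-1)\geq\nu$ on $D$. Give $D$ the equivalent valuation
\[	\sum_bT^b\varphi^k(w_b)\mapsto p^k\min_bv_4(w_b)	\]
For this valuation, Lemma~\ref{lemma: projector} applies to $\gamma$ and the decomposition~\eqref{eq: decomposition}, so $\varphi^k\psi^k=\lim_jf(\gamma)^{p^j}$. It is therefore enough to show that $v_4(f(\gamma)^j)\geq-p^n/8$ for all $j$.

The ring $\Lambda$ is a product of copies of $C^\flat\langle T\rangle[t]/t^N$, indexed by the embeddings $\F\rightarrow C^\flat$, and this decomposition is orthogonal. It is preserved by $\gamma$, and also by $\Gal_K$, because the residue field of $K$ is algebraically closed. We may therefore work with one factor at a time. We regard its elements as elements of $\FF$, by lifting them to polynomials in $t$ of degree less than $N$.

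This lifting is not multiplicative. However, a monomial of degree at least $N$ in $t$ with $v_3\geq0$ has $v_4\geq N\geq p^n$. Thus we do obtain an equivariant ring homomorphism from the subring $\{v_3\geq0\}$ to $\OO_\FF/\{v\geq p^n\}$. We compose it with the isomorphism $\theta$ of Lemma~\ref{lemma: close fields}, and we lift the image of $G$ to a matrix $G^\sharp\in\Mat_d(C[t,T])$ and the image of each $B_g$ to $\GL_d(\OO_\EE)$. Then $v(G^\sharp-1)\geq2/p^n\geq\omega_0$. Approximating $\chi(g)$ by a positive integer in~\eqref{eq: galois}, we see that $G^\sharp$ satisfies the hypotheses of Proposition~\ref{prop: descent}.

After multiplying the resulting matrix $H_k$ by a scalar, we obtain matrices $H$ and $G_k$ over $\OO_\EE$ such that
\[	G^\sharp\gamma(H)=HG_k,\qquad v(H^{-1})\geq-1/8,\qquad v(G_k-1)\geq\omega_k	\]
We transport the integral matrices $H$, $p^{1/8}H^{-1}$ and $G_k$ through $\theta$ and lift them to $\OO_\FF$. This gives a matrix in $\GL_d(\FF)$, which we again call $H$, such that
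\[	v(H)\geq0,\qquad v(H^{-1})\geq-p^n/8,\qquad v\big(H^{-1}G\gamma(H)-1\big)\geq\min\{p^k\nu,7p^n/8\}=p^k\nu	\]
By the first part of Lemma~\ref{lemma: tate-sen}, we may assume in addition that $H^{-1}G\gamma(H)\in\Mat_d(\FF_k)$.

Now let $x:=G\gamma$ act on $\FF^d$. Lemma~\ref{lemma: projector} applies to $x$, the valuation $v'(w):=v(H^{-1}w)$, and the subspaces $T^bH\FF_k^d$. Therefore
\[	v(f(x)^jw)\geq v'(f(x)^jw)\geq v'(w)\geq v(w)-p^n/8	\]
for all $j$ and all $w\in\FF^d$. Finally, $x$ preserves $C^\flat\langle T\rangle[t]^d$, and modulo $t^N$ it induces the action of $\gamma$ on our factor of $D$. Discarding the terms of degree at least $N$ does not decrease $v_4$, and the result follows.
\end{proof}

\subsection{Horizontal sections}\label{subsection: horizontal}

\begin{proof}[Proof of Proposition~\ref{prop: disc}]
Let $P_j:=P\varphi(P)\cdots\varphi^{j-1}(P)$, so that $\varphi^j(U)=UP_j$. Since $\varphi^j(P)$ is constant modulo $T^{p^j}$, the matrices $P_jP_j(0)^{-1}$ converge $T$-adically to a matrix $Y=\sum_iY_iT^i$ over $A\otimes C^\flat[\![T]\!]$. It satisfies
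\begin{equation}\label{eq: dwork}
Y\equiv P_jP_j(0)^{-1}\pmod{T^{p^j}},\qquad Y\equiv1\pmod t,\qquad Y=P\varphi(Y)P(0)^{-1}
\end{equation}
We will bound $\mu_j:=\min_{i<p^j}v_0(Y_i)$.

Applying $\varphi^k\psi^k$ to the basis $U$, we obtain $UY'$ for some $Y'\in\Mat_d(\Lambda)$. By~\eqref{eq: decomposition} we have $Y'(0)=1$, and $P_k^{-1}Y'$ is a power series in $T^{p^k}$. It follows that $Y'\equiv Y\pmod{T^{p^k}}$. Proposition~\ref{prop: psi} gives $v_4(Y')\geq-N$, and so
\[	\mu_k\geq-5N	\]
The last equation in~\eqref{eq: dwork} and the bound on $P^{\pm1}$ in Proposition~\ref{prop: construction} imply that $\mu_{j+1}\geq p\mu_j-6(p+1)N$. Since $6(p+1)\leq18(p-1)$, this gives $\mu_{j+1}-18N\geq p(\mu_j-18N)$. Therefore
\[	\mu_j\geq-23Np^{j-k}\geq-23p^{n_0+1}p^j\qquad\text{for }j\geq k	\]
Hence $v_0(Y_i)\geq-23p^{n_0+2}i$ for all $i\geq p^k$. Thus $Y$ converges where $v(T)\geq s:=24p^{n_0+2}$, and it is invertible there because $t$ is nilpotent.

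Let $W\subset\B_\infty$ be the rational subset $v(T)\geq s$; its tilt is defined by the same inequality. Let $U(0)\in\GL_d(A\otimes C^\flat)$ be the value of $U$ at a $C^\flat$-point of $\Spa S'$ above $T=0$, so that $\varphi(U(0))=U(0)P(0)$. Over $W^\flat$, the matrix $UYU(0)^{-1}$ is a basis of the restriction of $\widetilde D$, and by~\eqref{eq: dwork} it is fixed by $\varphi$. Its entries are therefore locally constant $A$-valued functions on the torsor of bases of $\LL$. In other words, its columns form a basis of sections of $\LL$ over $W$.

It remains to descend from $W$ to $\B(s)$. Let $W_j\rightarrow\B(s)$ be the finite flat cover obtained by adjoining $T^{1/p^j}$, and let $Z\rightarrow\B(s)$ be a connected finite \'etale cover. Every connected component of $Z\times_{\B(s)}W_j$ surjects onto $Z$, but a point of $Z$ above $T=0$ has only one preimage. So $Z\times_{\B(s)}W_j$ is connected for every $j$, and in the limit $Z\times_{\B(s)}W$ is connected. Since $\LL$ is constant over $W$, it is therefore constant over $\B(s)$.
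\end{proof}

\subsection{Families}

We now allow $K$ to have any perfect residue field $k_K$, and we allow polydiscs of any dimension $r$.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $k'$ be an algebraic closure of $k_K(x_1,x_2,\ldots)$, and let $K':=K\otimes_{W(k_K)}W(k')$. This is a complete discretely valued field with algebraically closed residue field. Let $n_0$ be the constant attached to $K'$ and $d$ in \textsection\ref{section: descent}, and put $s:=3d+24p^{n_0+2}$. The point $\tau:=([x_1],\ldots,[x_r])$ is generic in the sense of Appendix~\ref{appendix}.

The ring $A/p$ has the form $\F[t]/t^N$. We restrict $\LL/p$ to the unit disc over $K'$ which is centered at $\tau$ and points in the $i$th coordinate direction. By Proposition~\ref{prop: residual}, its reduction modulo $t$ splits over the subdisc of radius $|p|^{3d}$. Rescaling that subdisc and applying Proposition~\ref{prop: disc}, we see that $\LL/p$ splits over the subdisc of radius $|p|^s$.

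This holds for every $i$, so by Proposition~\ref{prop: transfer}, $\LL/p$ splits over every closed polydisc of radius $|p|^{s+1}$. By Lemma~\ref{lemma: lipschitz}, $\LL$ then splits over every closed polydisc of radius $|p|^{m+s+6}$, and we may take $c:=s+6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: families}]
Suppose first that $R=\F(\!(t)\!)$. By compactness, $M$ contains a stable $\F[\![t]\!]$-lattice, and we apply Theorem~\ref{thm: main} to its reduction modulo $t^N$ for every $N$.

Next, suppose that $R$ is reduced of characteristic $p$. Then the continuous homomorphisms from $R$ to local fields have no common kernel. Indeed, a pseudoaffinoid algebra is Jacobson, and its residue fields at maximal ideals are local fields~\cite[Appendix A]{johansson-newton}. If instead $R$ is complete local, then either it is a finite field, or its primes of dimension $1$ have intersection zero and the corresponding quotients are orders in local fields. An endomorphism of $M$ is therefore determined by its specializations to local fields, and the first part follows.

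For the second part, we apply the first part to the quotient of $R/p^m$ by $\mathfrak n$. Over a polydisc of radius $|p|^{c+1}$, the monodromy group of $M/p^m$ is then trivial modulo $\mathfrak n$. The ideals $\mathfrak n^i$ are closed and $p\in\mathfrak n$, so Lemma~\ref{lemma: layers} applies to the filtration of this group by congruences modulo $\mathfrak n^i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: finite}]
After stratifying $X_{\mathrm{red}}$, we may assume that $X$ is the complement of a strict normal crossings divisor in a smooth projective variety $\overline X$.

We first bound the local monodromy at the boundary, by Grothendieck's argument. Let $\sigma\in\GL_d(\OO_E)$ be the image of a generator of the inertia group $\widehat\Z(1)$ at a boundary component. The function field of that component is finitely generated over $K$. The image of its cyclotomic character in $\widehat\Z^\times$ therefore contains an element $a$ whose $p$-component has infinite order, and whose prime-to-$p$ component is a positive integral power of $p$. Then $(a^{d!}-1)\widehat\Z=e_0\widehat\Z$ for some positive integer $e_0$. Since $\sigma$ is conjugate to $\sigma^a$, its eigenvalues are $e_0$th roots of unity. As $E$ has characteristic $p$, it follows that $\sigma^{e_0p^d}=1$. Thus there is an integer $e\geq1$, depending only on $X\subset\overline X$ and $d$, which kills the local monodromy at every boundary component.

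Each point of $\overline X(K)$ has a Zariski neighborhood $V$ in which the boundary is defined by $T_1\cdots T_l=0$, where the $T_i$ are part of a system of \'etale coordinates. Choose a compact neighborhood $\Omega\subset V(K)$ of the point. Since $\overline X(K)$ is compact, it suffices to partition $\Omega\cap X(K)$. Let $\beta=(\beta_1,\ldots,\beta_l)$ run through representatives for the finite group $(K^\times/K^{\times e})^l$, and let $V_\beta\rightarrow V$ be the finite cover defined by $\beta_iS_i^e=T_i$. Each $V_\beta$ is smooth, and every point of $\Omega\cap X(K)$ lifts to a $K$-point of some $V_\beta$.

By our choice of $e$ and purity of the branch locus, the pullback of $\LL$ extends to a local system on $V_\beta$. Every $K$-point of $V_\beta$ has an analytic neighborhood isomorphic to a closed unit polydisc over $K$. By Theorem~\ref{thm: families}, it has a smaller neighborhood, independent of $E$ and $\LL$, on which the stalks at $K$-points are all isomorphic. The preimage of $\Omega$ in $V_\beta(K)$ is compact, so finitely many of these neighborhoods cover it, and we are done.
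\end{proof}

\begin{remark}
The constant $c$ is explicit in terms of Tate's constant $c_0$, but we have not tried to make it small. We do not know whether Theorem~\ref{thm: main} holds with a single constant for all finite commutative rings $A$. Our argument uses valuation rings in Lemma~\ref{lemma: one step}, and this is why the nilradical appears in Theorem~\ref{thm: families}.
\end{remark}

\appendix
\section{Generic discs}\label{appendix}

In this appendix we prove the two facts about generic discs which were used above. Here $C$ is any complete algebraically closed extension of $\Q_p$, and $C'$ is a complete algebraically closed extension of $C$. A point $\tau\in\B(0)(C')$ is \emph{generic} if the residues of its coordinates are algebraically independent over the residue field of $C$. Equivalently, evaluation at $\tau$ induces the Gauss valuation.

The first result is Dwork's transfer principle (see~\cite[Chapter 9]{kedlaya}) for finite \'etale covers.

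\begin{proposition}\label{prop: transfer}
Let $Z\rightarrow\B(0)$ be a finite \'etale cover, and let $\tau$ be generic. Suppose that for each $i$, the cover splits over the closed disc of radius $|p|^s$ centered at $\tau$ in the $i$th coordinate direction. Then for $s'>s$ it splits over every closed polydisc of radius $|p|^{s'}$, with center defined over any complete algebraically closed extension of $C$.
\end{proposition}
\begin{proof}
Let $v$ be the spectral valuation on $\OO(Z)$. The valuation of $f\in\OO(Z)$ can be read off from the Gauss valuations of the coefficients of its characteristic polynomial over $\OO(\B(0))$. It follows that $v(f(z))\geq v(f)$ for every point $z$ with values in a complete extension of $C$, with equality for some $z\in Z(C')$ above $\tau$.

The derivations $\partial_i=\partial/\partial T_i$ extend uniquely to $\OO(Z)$. If $z$ lies above $\tau$, the pullback of $f$ along the section through $z$ over the $i$th disc is the Taylor series $\sum_j(\partial_i^jf/j!)(z)X^j$. Its valuation on $v(X)\geq s$ is at least $v(f)$, so $v((\partial_i^jf/j!)(z))\geq v(f)-js$. Since $z$ was arbitrary, the operator $\partial_i^j/j!$ has valuation at least $-js$ on $\OO(Z)$.

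Composing these operators, we find that $v(\partial^\alpha/\alpha!)\geq-|\alpha|s$ for every multi-index $\alpha$. Thus for any point $z$ of $Z$, the ring homomorphism $f\mapsto\sum_\alpha(\partial^\alpha f/\alpha!)(z)X^\alpha$ takes values in series which converge on the polydisc of radius $|p|^{s'}$. It defines a section of the cover through $z$.
\end{proof}

\begin{proposition}\label{prop: residual}
Let $r=1$, and let $\F$ be a finite field of characteristic $p$. Every $\F$-local system of rank $d$ on $\B(0)$ splits over $\B(3d)$.
\end{proposition}
\begin{proof}
Let $\tau$ be generic, let $\B'$ be the disc $v(T-\tau)\geq1$ over $C'$, and let $L$ be the completion of $C(T)$ for the Gauss valuation. A polynomial over $C$ of Gauss valuation $0$ is congruent modulo $p$ on $\B'$ to its value at $\tau$, which is a unit. The restriction map from $C\langle T\rangle$ therefore extends to a map $L\rightarrow\OO(\B')$, and $\OO_L\rightarrow\OO^+(\B')/p$ factors through $\OO_{C'}$. Since $\OO^+(\B')$ is $p$-adically complete, every finite \'etale $\OO_L$-algebra splits over it.

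The monodromy group of the local system on $\B'$ is therefore contained in the image of the inertia group of $L$. The value group of $L$ is divisible, so this inertia group is pro-$p$. A $p$-subgroup of $\GL_d(\F)$ is conjugate to a group of unipotent upper triangular matrices, so Lemma~\ref{lemma: layers} applies with $j=d-1$. Thus the local system splits where $v(T-\tau)\geq3d-2$, and we conclude by Proposition~\ref{prop: transfer}.
\end{proof}

\end{document}
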